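\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\sffamily Bernstein's Lethargy Problem in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\pair}[2]{\langle{{#1},{#2}}\rangle}
\newcommand{\menge}[2]{\big\{{#1}~\big|~{#2}\big\}}
\newcommand{\XX}{\ensuremath{\mathcal X}}
\newcommand{\YY}{\ensuremath{\mathcal Y}}
\newcommand{\ZZ}{\ensuremath{\mathcal Z}}
\newcommand{\HH}{\ensuremath{\mathcal H}}
\newcommand{\RR}{\ensuremath{\mathbb R}}
\newcommand{\Id}{\ensuremath{\operatorname{Id}}}
\newcommand{\pinf}{\ensuremath{{+\infty}}}
\newcommand{\PB}{\ensuremath{(\mathrm B)}}
\newcommand{\PS}{\ensuremath{(\mathrm B_{\mathrm s})}}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
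\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
Bernstein's lethargy problem asks whether every strictly decreasing
null sequence is the sequence of distances from some point of a
Banach space to a given chain of closed subspaces. We show that the
answer is negative in $L^p[0,1]$ for every $p\neq2$, in $C[0,1]$, and
for arbitrarily small renormings of $\ell^2$, and that it is
positive in $\ell^p$ for $1<p<\pinf$ and in $c_0$. In the reflexive
case, both proofs use an elementary case of Moreau's decomposition in
Banach spaces along the chain.
\end{abstract}

\section{Introduction}

In what follows, $(\XX,\|\cdot\|)$ denotes an infinite-dimensional
real Banach space, $\XX^*$ its dual, and $\pair{\cdot}{\cdot}$ the
pairing between them. With a closed vector subspace $V$ of $\XX$ we
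associate its annihilator $V^\bot\subset\XX^*$ and its distance
function $d_V$. A \emph{chain} is a sequence $(V_n)_{n\geq1}$ of
closed vector subspaces of $\XX$ such that $V_n\subsetneq V_{n+1}$
for every $n$. Given a chain and a nonincreasing real sequence
$(\delta_n)_{n\geq1}$ with limit $0$, the inverse problem of best
approximation is to
\begin{equation}
\label{e:prob}
\text{find}\;\;x\in\XX\;\;\text{such that}\quad
(\forall n\geq1)\quad d_{V_n}(x)=\delta_n.
\end{equation}
Bernstein solved it in 1938 for the spaces of polynomials in
$C[0,1]$. His compactness argument gives what is now called the
lethargy theorem.

\begin{proposition}{\rm\cite{Bern38,Sing70}}
\label{p:1}
If all the subspaces $V_n$ are finite-dimensional, then
\eqref{e:prob} has a solution.
\end{proposition}

In 1964, Tyuriemskikh removed the restriction on the dimensions in
the presence of an inner product.

\begin{proposition}{\rm\cite{Tyur64}}
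\label{p:2}
If $\XX$ is a Hilbert space, then \eqref{e:prob} has a solution.
\end{proposition}

Let us say that $\XX$ has \emph{property} \PB\ if \eqref{e:prob} is
solvable for every chain and every nonincreasing null sequence, and
that it has \emph{property} \PS\ if this is true for every chain and
every strictly decreasing null sequence. Nikol'skii \cite{Niko63}
observed that \PB\ forces reflexivity. This obstruction comes from
equal consecutive terms, which call for the existence of nearest
points. It leaves two questions, known as Bernstein's problem (see
\cite{Boro06,Kony14,Sing70}): does every Banach space have property
\PS, and does every reflexive one have property \PB? The principal
results available for arbitrary chains either restrict the sequence
or relax the equations.

\begin{proposition}{\rm\cite{Boro06}}
\label{p:3}
If $\sum_{k>n}\delta_k<\delta_n$ for every $n\geq1$, then
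\eqref{e:prob} has a solution.
\end{proposition}

\begin{proposition}{\rm\cite{Kony14}}
\label{p:4}
There exists $x\in\XX$ such that
$\delta_n\leq d_{V_n}(x)\leq8\delta_n$ for every $n\geq1$.
\end{proposition}

As far as we know, no space has been shown to fail \PS, and no space
other than a Hilbert space has been shown to possess it. A positive
answer for reflexive spaces is announced in the preprint
\cite{Akso18}, but it is incompatible with Theorem~\ref{t:1} below.

We answer both questions in the negative and decide the problem in
the classical spaces. Property \PS\ fails in $L^p[0,1]$ whenever
$p\neq2$. It fails there even for sequences such that
$\sum_{k>n}\delta_k\leq(1+\varepsilon)\delta_n$, so that the constant
in Proposition~\ref{p:3} is optimal. On the other hand, $\ell^p$ has
property \PB\ for $1<p<\pinf$, and $c_0$ has property \PS.

An auxiliary tool is the Moreau decomposition of Combettes and
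Reyes \cite{Comb13}, which couples a metric proximity problem in
$\XX$ with a Bregman proximity problem in $\XX^*$. In
Section~\ref{sec:2} it is used to express the increments
$d_{V_n}^p-d_{V_{n+1}}^p$ in terms of the duality mapping, and to
analyze a particular chain. The main results are established in
Section~\ref{sec:3}.

\section{Nested subspaces in Banach spaces}
\label{sec:2}

We first record that counterexamples can be imported from subspaces
and from quotients.

\begin{lemma}
\label{l:1}
Let $\YY$ be isometric to a closed subspace or to a quotient of
$\XX$. Suppose that, for some null sequence $(\delta_n)_{n\geq1}$ and
some chain in $\YY$, \eqref{e:prob} has no solution in $\YY$. Then,
for the same sequence and some chain in $\XX$, it has no solution in
$\XX$.
\end{lemma}
\begin{proof}
Let $(V_n)_{n\geq1}$ be the chain in $\YY$. If $\YY\subset\XX$, every
$x\in\XX$ such that $d_{V_n}(x)\to0$ lies in $\YY$. If
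$\pi\colon\XX\to\YY$ is a quotient map, then
$(\pi^{-1}(V_n))_{n\geq1}$ is a chain and
$d_{\pi^{-1}(V_n)}=d_{V_n}\circ\pi$.
\end{proof}

\subsection{Moreau's decomposition along a chain}
\label{sec:21}

In this subsection and the next one, $\XX$ is reflexive, strictly
convex, and smooth, $p\in\left]1,\pinf\right[$, and
$f=\|\cdot\|^p/p$. Then $f$ is a Legendre function
\cite[Lemma~6.2]{Baus01}, and $f$ and its conjugate $f^*$ are finite
everywhere. The duality mapping $J=\nabla f\colon\XX\to\XX^*$ is a
bijection with inverse $\nabla f^*$, and $\|Jx\|=\|x\|^{p-1}$. The
Bregman distance of $f$ is
\begin{equation}
D_f(x,y)=f(x)-f(y)-\pair{x-y}{Jy}=f(x)+f^*(Jy)-\pair{x}{Jy}.
\end{equation}
It vanishes only when $x=y$, and it satisfies
$D_f(x,y)=D_{f^*}(Jy,Jx)$. For this choice of $f$, the decomposition
principle reads as follows.

\begin{lemma}{\rm\cite[Proposition~2.9 and Theorem~3.1]{Comb13}}
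\label{l:2}
Let $\varphi\colon\XX\to\left]-\infty,\pinf\right]$ be proper, lower
semicontinuous, and convex, and let $x\in\XX$. Then
$\varphi+f(x-\cdot)$ has a unique minimizer $v$, which is
characterized by $J(x-v)\in\partial\varphi(v)$, and
$\varphi^*+D_{f^*}(\cdot,Jx)$ has a unique minimizer $v^*$. The two
minimal values add up to $f(x)$, and $x=v+J^{-1}v^*$.
\end{lemma}

Given a closed vector subspace $V$, we denote by $R_Vx$ the element
of minimal norm of $x+V$, so that $\|R_Vx\|=d_V(x)$. The case of
Lemma~\ref{l:2} in which $\varphi$ is the indicator function of $V$
has its origins in \cite{Albe00,Scho08}, and it is applied to
alternating approximation in \cite{Barg20}. We need the following
consequences.

\begin{proposition}
\label{p:5}
Let $V\subset W$ be closed vector subspaces of $\XX$ and let
$x\in\XX$.
\begin{enumerate}
\item
\label{p:5i}
$R_Vx$ is the only point $r\in\XX$ such that $x-r\in V$ and
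$Jr\in V^\bot$.
\item
\label{p:5ii}
$d_V^p(x)-d_W^p(x)=pD_f(R_Vx,R_Wx)$. In particular, $d_V(x)=d_W(x)$
if and only if $R_Vx=R_Wx$.
\item
\label{p:5iii}
Suppose that $W=V\oplus\RR y$, and let $\tau\in\RR$ be such that
$x-R_Wx\in\tau y+V$. Then
\begin{equation}
\label{e:int}
d_V^p(x)-d_W^p(x)=p\int_0^\tau\pair{y}{JR_V(x-ty)}\,dt.
\end{equation}
\item
\label{p:5iv}
Suppose that $\XX$ is uniformly convex, and let $\rho>0$ and
$\varepsilon>0$. There exists $\gamma>0$, independent of $V$, $W$,
and $x$, such that $\|R_Vx-R_Wx\|\leq\varepsilon$ whenever
$d_V(x)\leq\rho$ and $d_V^p(x)-d_W^p(x)\leq\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:5i}: Take for $\varphi$ in Lemma~\ref{l:2} the indicator
function of $V$, whose subdifferential equals $V^\bot$ on $V$.

\ref{p:5ii}: Set $r=R_Vx$. Since $r+W=x+W$, we have $R_Wr=R_Wx$. Apply
Lemma~\ref{l:2} at $r$ to the indicator function of $W$, the conjugate
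of which is the indicator function of $W^\bot$. Then $v^*=JR_Wx$ and
\begin{equation}
f(r)=f(R_Wx)+D_{f^*}(JR_Wx,Jr)=f(R_Wx)+D_f(r,R_Wx).
\end{equation}

\ref{p:5iii}: Set $r_t=R_V(x-ty)$ and
$\psi(t)=f(r_t)=d_V^p(x-ty)/p$. For all $s$ and $t$ in $\RR$, we have
$r_s-r_t\in(t-s)y+V$. Hence, by \ref{p:5i},
\begin{equation}
\psi(s)-\psi(t)\geq\pair{r_s-r_t}{Jr_t}=-(s-t)\pair{y}{Jr_t}.
\end{equation}
Thus $t\mapsto-\pair{y}{Jr_t}$ is a selection of the subdifferential
of the finite convex function $\psi$, and
$\psi(0)-\psi(\tau)=\int_0^\tau\pair{y}{Jr_t}\,dt$. It remains to note
that $d_V(x-\tau y)=d_W(x)$.

\ref{p:5iv}: For all $r$ and $s$ in $\XX$, the inequality
$f((r+s)/2)\geq f(s)+\pair{r-s}{Js}/2$ gives
$D_f(r,s)\geq f(r)+f(s)-2f((r+s)/2)$. Since $f$ is uniformly convex on
bounded sets \cite[Section~3.7]{Zali02} and
$\|R_Wx\|\leq\|R_Vx\|\leq\rho$, the claim follows from \ref{p:5ii}.
\end{proof}

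\subsection{Weakly continuous duality mappings}

The mapping $J$ is weakly sequentially continuous if
$x_k\rightharpoonup x$ implies $Jx_k\rightharpoonup Jx$. This
condition goes back to Browder \cite{Brow66}. It holds in Hilbert
spaces with $p=2$. It also holds in $\ell^p$, where $J$ acts
coordinatewise and weak convergence of a bounded sequence is
coordinatewise convergence. Distance functions are in general only
weakly lower semicontinuous, but under this condition certain
increments behave better.

\begin{proposition}
\label{p:6}
Suppose that $J$ is weakly sequentially continuous, let $V$ be a
closed vector subspace of $\XX$, and suppose that
$x_k\rightharpoonup x$.
\begin{enumerate}
\item
\label{p:6i}
$R_Vx_k\rightharpoonup R_Vx$.
\item
\label{p:6ii}
If $W=V\oplus\RR y$ with $y\notin V$, then
$d_V^p(x_k)-d_W^p(x_k)\to d_V^p(x)-d_W^p(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
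\ref{p:6i}: The sequence $(R_Vx_k)$ is bounded. If $r$ is the weak
limit of a subsequence, then $x-r\in V$ and $Jr\in V^\bot$. Hence
$r=R_Vx$ by Proposition~\ref{p:5}\ref{p:5i}.

\ref{p:6ii}: Take $y^*\in V^\bot$ such that $\pair{y}{y^*}=1$. When
\eqref{e:int} is written for $x_k$, its upper limit is
$\tau_k=\pair{x_k-R_Wx_k}{y^*}$, which converges to
$\pair{x-R_Wx}{y^*}$ by \ref{p:6i}. The integrands converge pointwise
by \ref{p:6i} and the assumption on $J$, and they are bounded in
modulus by $\|y\|\,\|x_k-ty\|^{p-1}$. We conclude by dominated
convergence.
\end{proof}

\subsection{A chain in a mixed-norm space}
\label{sec:23}

Let $(\HH,|\cdot|)$ be a real Hilbert space with orthonormal basis
$(e_i)_{i\geq0}$, and let $\HH_j$ be the closed span of
$(e_i)_{i\geq j}$. For $p$ and $q$ in $\left]1,\pinf\right[$, let $\ZZ$
be $\HH\times\HH$ with the norm
$\|(\xi,\eta)\|=(|\xi|^q+|\eta|^q)^{1/q}$, and let $\XX_{p,q}$ be the
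space of sequences $x=(x(j))_{j\geq0}$ in $\ZZ$ such that
$\|x\|^p=\sum_{j\geq0}\|x(j)\|^p<\pinf$. This space and its dual are
uniformly convex \cite{Day41}, so that Section~\ref{sec:21} applies to
it. We shall consider two cases, and attach to each a parameter
$\beta$:
\begin{equation}
\label{e:cases}
\text{(a)}\;\;q<2\;\;\text{and}\;\;\beta=1;\qquad\qquad
\text{(b)}\;\;\min\{p,q\}>2\;\;\text{and}\;\;\beta=0.
\end{equation}
Define bounded linear operators $A,B\colon\HH\to\HH$ and
$S,T\colon\HH\to\ZZ$ as follows. If $u=te_0+h$, where $t\in\RR$ and
$h\in\HH_1$, then
\begin{equation}
Au=\beta te_0+16h,\quad Bu=\beta te_0+h,\quad
Su=(Au,Au),\quad Tu=(u,-Bu).
\end{equation}
Let $L$ be a Lipschitz constant on $[0,2]^2$, relative to the maximum
norm, of the nonnegative function
$g\colon(s,t)\mapsto(|s+t|^q+|s-t|^q)^{p/q}-2^{p/q}|s|^p$. Fix any
$\alpha>\max\{2,L\}$ and set
\begin{equation}
\label{e:Phi}
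\Phi\colon\HH\times\HH\to\RR\colon(v,u)\mapsto
\|Sv+Tu\|^p-\|Sv\|^p+\alpha^p\|Su\|^p
\end{equation}
and $c=\Phi(e_0,e_0)$.

\begin{lemma}
\label{l:3}
In both cases of \eqref{e:cases}, we have the following.
\begin{enumerate}
\item
\label{l:3i}
$\|Sv+Tu\|\geq\|Sv\|$ for all $u$ and $v$ in $\HH$.
\item
\label{l:3ii}
$c>0$ and, if $(\tau_i)_{i\geq0}$ is a real sequence such that
$\Phi(\tau_{i+1}e_0,\tau_ie_0)=c$ for every $i$, then $|\tau_i|=1$ for
every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:3i}: We have $|Av+u|\geq|Av+Bu|$. Indeed, $B=\Id$ in case (a),
while in case (b) $Av+Bu$ is the orthogonal projection of $Av+u$ onto
$\HH_1$. Hence, by convexity,
$\|Sv+Tu\|^q\geq|Av+Bu|^q+|Av-Bu|^q\geq2|Av|^q=\|Sv\|^q$.

\ref{l:3ii}: In case (b), $\Phi(se_0,te_0)=|t|^p$ and the claim is
clear. In case (a), $\Phi(se_0,te_0)=g(|s|,|t|)+2^{p/q}\alpha^p|t|^p$.
Therefore $c>0$ and
\begin{equation}
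\label{e:tau}
(\forall i\geq0)\quad 2^{p/q}\alpha^p\big(|\tau_i|^p-1\big)
=g(1,1)-g(|\tau_{i+1}|,|\tau_i|).
\end{equation}
Since $g\geq0$ and $g(1,0)=0$, the right-hand side is at most $L$,
whence $|\tau_i|\leq2$. Now set $m=\sup_{i\geq0}\big||\tau_i|-1\big|$.
As $|t-1|\leq|t^p-1|$ for $t\geq0$, \eqref{e:tau} gives
$m\leq L\alpha^{-p}m$, and thus $m=0$.
\end{proof}

For every $j\geq1$, set
\begin{equation}
y_j=e_0+2^{-j}e_j\quad\text{and}\quad U_j=\RR y_j\oplus\HH_{j+1}.
\end{equation}
Let $\YY$ be the set of those $x\in\XX_{p,q}$ for which there exist
vectors $u_j\in U_j$ ($j\geq1$) such that, with $u_0=0$,
\begin{equation}
\label{e:Y}
(\forall j\geq0)\quad x(j)=\alpha^{-j}\big(Su_{j+1}+Tu_j\big).
\end{equation}
The difference of the two components of $\alpha^jx(j)$ is then
$(\Id+B)u_j$, and $\Id+B$ has an inverse of norm at most $1$. Hence
$u_j$ is obtained from $x$ by a bounded linear operator defined on
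all of $\XX_{p,q}$, and
\begin{equation}
\label{e:coord}
|u_j|\leq2\alpha^j\|x(j)\|.
\end{equation}
It follows that $\YY$ is a closed vector subspace. We call
$(u_j)_{j\geq1}$ the \emph{coordinates} of $x\in\YY$. Every finitely
supported sequence in $\prod_{j\geq1}U_j$ is the sequence of
coordinates of a point in $\YY$. The following subspaces therefore
form a chain in $\XX_{p,q}$.

\begin{definition}
\label{d:1}
For every $j\geq1$, $V_{2j-1}$ is the set of points in $\YY$ such that
$u_i=0$ for all $i\geq j$, and $V_{2j}$ is the set of points in $\YY$
such that $u_j\in\HH_{j+1}$ and $u_i=0$ for all $i>j$.
\end{definition}

\begin{proposition}
\label{p:7}
Let $x\in\YY$ have coordinates $(u_i)_{i\geq1}$, let $j\geq1$, and
write $u_j=t_jy_j+z_j$, where $t_j\in\RR$ and $z_j\in\HH_{j+1}$. Then
$z\mapsto\Phi(u_{j+1},t_jy_j+z)$ has a unique minimizer $\widehat z_j$
over $\HH_{j+1}$. Moreover:
\begin{enumerate}
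\item
\label{p:7i}
$|u_j|\leq2\alpha^jd_{V_{2j-1}}(x)$.
\item
\label{p:7ii}
$d^p_{V_{2j}}(x)-d^p_{V_{2j+1}}(x)
=\alpha^{-jp}\,\Phi(u_{j+1},t_jy_j+\widehat z_j)$.
\item
\label{p:7iii}
$|z_j-\widehat z_j|\leq\alpha^j\|R_{V_{2j-1}}x-R_{V_{2j}}x\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $u\in U_j$, let $x[u]$ be the point in $\YY$ with coordinates
$(0,\ldots,0,u,u_{j+1},u_{j+2},\ldots)$, where $u$ occupies position
$j$. Its entries of index less than $j-1$ vanish, those of indices
$j-1$ and $j$ are $\alpha^{1-j}Su$ and $\alpha^{-j}(Su_{j+1}+Tu)$, and
the others are those of $x$. Hence
\begin{equation}
\label{e:xu}
\|x[u]\|^p=\|x[0]\|^p+\alpha^{-jp}\,\Phi(u_{j+1},u).
\end{equation}
Adding an element of $V_{2j-1}$ to $x[u]$ does not change the entries
of index at least $j$ and, by Lemma~\ref{l:3}\ref{l:3i}, does not
decrease the norm of the entry of index $j-1$. Thus $x[u]$ is the
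element of minimal norm of $x[u]+V_{2j-1}$. This fact, used at the
levels $j$ and $j+1$, yields
\begin{equation}
\label{e:res}
R_{V_{2j-1}}x=x[u_j]\quad\text{and}\quad R_{V_{2j+1}}x=x[0].
\end{equation}
Next, $x+V_{2j}$ is the disjoint union of the sets
$x[t_jy_j+z]+V_{2j-1}$ as $z$ ranges over $\HH_{j+1}$, and it has
exactly one element of minimal norm. In view of \eqref{e:xu}, the
minimizer $\widehat z_j$ therefore exists, is unique, and satisfies
\begin{equation}
\label{e:res2}
R_{V_{2j}}x=x[t_jy_j+\widehat z_j].
\end{equation}
Now \ref{p:7i} follows from \eqref{e:coord} applied to $x[u_j]$, and
\ref{p:7ii} from \eqref{e:xu}--\eqref{e:res2}. Finally, the entry of
index $j$ of $R_{V_{2j-1}}x-R_{V_{2j}}x$ is
$\alpha^{-j}T(z_j-\widehat z_j)$, which gives \ref{p:7iii}.
\end{proof}

\section{Main results}
\label{sec:3}

We begin with the negative answer. Along the chain of
Definition~\ref{d:1}, we prescribe very small increments at the
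infinite-dimensional steps. By Proposition~\ref{p:5}, this almost
aligns the components in $\HH_1$ of consecutive coordinates of a
solution. These components turn out to stay away from $0$, and their
limiting direction would have to lie in every $\HH_j$. The last step
is in the spirit of Kakutani's fixed point free map of the Hilbert
ball \cite{Kaku43}.

\begin{theorem}
\label{t:1}
Let $p$ and $q$ in $\left]1,\pinf\right[$ satisfy $q<2$ or
$\min\{p,q\}>2$, and let $\varepsilon>0$. Then there exist a chain
$(V_n)_{n\geq1}$ in $\XX_{p,q}$ and a strictly decreasing null sequence
$(\delta_n)_{n\geq1}$ with the following properties.
\begin{enumerate}
\item
\label{t:1i}
$\sum_{k>n}\delta_k\leq(1+\varepsilon)\delta_n$ for every $n\geq1$.
\item
\label{t:1ii}
No point $x\in\XX_{p,q}$ satisfies $d_{V_n}(x)=\delta_n$ for every
$n\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the notation and the chain of Section~\ref{sec:23}, with
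$\alpha$ so large that $8/(\alpha-1)\leq\varepsilon$. Set
$\rho=c^{1/p}$. For every $j\geq1$, Proposition~\ref{p:5}\ref{p:5iv}
provides $\gamma_j\in\left]0,c\alpha^{-jp}\right]$ such that, for every
$x\in\XX_{p,q}$ with $d_{V_{2j-1}}(x)\leq4\rho$,
\begin{equation}
\label{e:gamma}
d^p_{V_{2j-1}}(x)-d^p_{V_{2j}}(x)\leq\gamma_j\quad\Rightarrow\quad
\|R_{V_{2j-1}}x-R_{V_{2j}}x\|\leq(4\alpha)^{-j}.
\end{equation}
Let $(\delta_n)_{n\geq1}$ be the positive null sequence determined by
\begin{equation}
\label{e:delta}
(\forall j\geq1)\quad\delta_{2j-1}^p-\delta_{2j}^p=\gamma_j
\quad\text{and}\quad\delta_{2j}^p-\delta_{2j+1}^p=c\alpha^{-jp}.
\end{equation}
It is strictly decreasing and, since
$\sum_{i\geq j}2c\alpha^{-ip}\leq4c\alpha^{-jp}$,
\begin{equation}
\label{e:size}
(\forall j\geq1)\quad
\rho\alpha^{-j}\leq\delta_{2j}<\delta_{2j-1}\leq4\rho\alpha^{-j}.
\end{equation}

\ref{t:1i}: If $n\in\{2j-1,2j\}$, \eqref{e:size} gives
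\begin{equation}
\sum_{k>n}\delta_k\leq\delta_n+\sum_{i>j}8\rho\alpha^{-i}
=\delta_n+\frac{8\rho\alpha^{-j}}{\alpha-1}
\leq(1+\varepsilon)\delta_n.
\end{equation}

\ref{t:1ii}: Suppose that $x$ is such a point. Since $d_{V_n}(x)\to0$,
it lies in $\YY$. Let $u_j$, $t_j$, $z_j$, and $\widehat z_j$ be as in
Proposition~\ref{p:7}, and set
\begin{equation}
\sigma_j=2^{-j}t_j,\quad h_j=\sigma_je_j+z_j\in\HH_j,
\quad\text{and}\quad\widehat u_j=t_je_0+\sigma_je_j+\widehat z_j,
\end{equation}
so that $u_j=t_je_0+h_j$. It results from Proposition~\ref{p:7} and
\eqref{e:gamma}--\eqref{e:size} that
\begin{equation}
\label{e:three}
(\forall j\geq1)\quad|u_j|\leq8\rho,\quad
\Phi(u_{j+1},\widehat u_j)=c,\quad\text{and}\quad
|z_j-\widehat z_j|\leq4^{-j}.
\end{equation}
The minimality of $\widehat z_j$ implies that
$c\leq\Phi(u_{j+1},t_jy_j)$. Since $\Phi$ is Lipschitz continuous on
bounded sets and $\Phi(\cdot,0)=0$, we infer that
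$\theta=\inf_{j\geq1}|t_j|>0$. As $e_j$ is orthogonal to $z_j$,
\begin{equation}
\label{e:low}
(\forall j\geq1)\quad|h_j|\geq|\sigma_j|\geq2^{-j}\theta
\quad\text{and}\quad|\widehat z_j|\leq|h_j|+4^{-j}.
\end{equation}
We derive a contradiction in five steps.

\smallskip
\emph{Step 1: $\widehat z_j$ is a multiple of $h_{j+1}$.}
Write $Su_{j+1}+T\widehat u_j=(\xi_j,\eta_j)$ and
$S\widehat u_j=(\zeta_j,\zeta_j)$. We have the orthogonal
decompositions
\begin{equation}
\label{e:xi}
\begin{aligned}
\xi_j&=(\beta t_{j+1}+t_j)e_0+\sigma_je_j+(16h_{j+1}+\widehat z_j),\\
\eta_j&=\beta(t_{j+1}-t_j)e_0-\sigma_je_j+(16h_{j+1}-\widehat z_j),\\
\zeta_j&=\beta t_je_0+16\sigma_je_j+16\widehat z_j,
\end{aligned}
\end{equation}
in which the last terms belong to $\HH_{j+1}$. These three vectors are
nonzero since $\sigma_j\neq0$. We can thus set
\begin{equation}
a_j=|\xi_j|^{q-2},\quad b_j=|\eta_j|^{q-2},\quad\text{and}\quad
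\omega_j=16^2\,2^{p/q}\alpha^p|\zeta_j|^{p-2}\|(\xi_j,\eta_j)\|^{q-p}.
\end{equation}
The gradient of $z\mapsto\Phi(u_{j+1},t_jy_j+z)$ on $\HH_{j+1}$
vanishes at $\widehat z_j$. After division by
$p\|(\xi_j,\eta_j)\|^{p-q}$, this condition becomes
$a_j(16h_{j+1}+\widehat z_j)-b_j(16h_{j+1}-\widehat z_j)
+\omega_j\widehat z_j=0$, that is,
\begin{equation}
\label{e:lambda}
\widehat z_j=16\lambda_jh_{j+1},\quad\text{where}\quad
\lambda_j=\frac{b_j-a_j}{a_j+b_j+\omega_j}.
\end{equation}
The sequence $(\omega_j)_{j\geq1}$ is bounded. Indeed, the vectors in
\eqref{e:xi} are bounded, we have
$\|(\xi_j,\eta_j)\|\geq|\xi_j-\eta_j|/2\geq\theta/2$, and
$|\zeta_j|\geq\theta$ in case (a) while $p>2$ in case (b).

\smallskip
\emph{Step 2: If $j_k\to\pinf$ and $h_{j_k}\to0$, then
$h_{j_k+1}\to0$.}
By \eqref{e:low}, $\widehat z_{j_k}\to0$. If the claim is false, we may
pass to a subsequence and assume that $|h_{j_k+1}|\to m>0$,
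$t_{j_k}\to t\neq0$, and $t_{j_k+1}\to s\neq0$. Then \eqref{e:xi} yields
\begin{equation}
|\xi_{j_k}|^2\to(\beta s+t)^2+16^2m^2\quad\text{and}\quad
|\eta_{j_k}|^2\to\beta^2(s-t)^2+16^2m^2.
\end{equation}
These limits are strictly positive, and their difference is $4st$ in
case (a) and $t^2$ in case (b). Since $q\neq2$, the sequences
$(a_{j_k})$ and $(b_{j_k})$ have distinct finite limits. Hence
$\liminf|\lambda_{j_k}|>0$, and \eqref{e:lambda} contradicts
$\widehat z_{j_k}\to0$.

\smallskip
\emph{Step 3: If $j_k\to\pinf$ and $h_{j_k}\to0$, then
$|\lambda_{j_k}|\to1$.}
Since the hypothesis passes to subsequences, it is enough to obtain
the conclusion along one subsequence. By a diagonal argument, we may
therefore assume that $t_{j_k+i}\to\tau_i\in\RR$ for every $i\geq0$.
Repeated use of Step~2 shows that $h_{j_k+i}\to0$ for every $i\geq0$.
Hence, by \eqref{e:low}, both $u_{j_k+i}$ and $\widehat u_{j_k+i}$
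converge in norm to $\tau_ie_0$. Taking limits in \eqref{e:three}, we
get $\Phi(\tau_{i+1}e_0,\tau_ie_0)=c$ for every $i\geq0$, and
Lemma~\ref{l:3}\ref{l:3ii} gives $|\tau_0|=|\tau_1|=1$.

In case (a), it follows from \eqref{e:xi} that one of the sequences
$(|\xi_{j_k}|)$ and $(|\eta_{j_k}|)$ tends to $0$ and the other to $2$.
Since $q<2$, one of $(a_{j_k})$ and $(b_{j_k})$ tends to $\pinf$, while
the other is bounded, as is $(\omega_{j_k})$. Thus
$|\lambda_{j_k}|\to1$. In case (b), $|\xi_{j_k}|\to1$,
$\eta_{j_k}\to0$, and $\zeta_{j_k}\to0$. Since $q>2$ and $p>2$, we get
$a_{j_k}\to1$, $b_{j_k}\to0$, and $\omega_{j_k}\to0$. Thus
$\lambda_{j_k}\to-1$.

\smallskip
\emph{Step 4: $(h_j)_{j\geq1}$ is bounded away from $0$.}
By Step~3, there exists an integer $N\geq1$ such that
$2^{-N}\leq\theta$ and
\begin{equation}
(\forall j\geq N)\quad|h_j|\leq1/N\quad\Rightarrow\quad
|\lambda_j|\geq1/2.
\end{equation}
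Suppose that $|h_j|\leq1/N$ for some $j\geq N$. Then
$4^{-j}\leq2^{-j}\theta\leq|h_j|$, and \eqref{e:lambda} and
\eqref{e:low} give $8|h_{j+1}|\leq|\widehat z_j|\leq2|h_j|$. By
induction, $|h_{j+i}|\leq4^{-i}|h_j|$ for every $i\geq0$. For $i$ large,
this contradicts the bound $|h_{j+i}|\geq2^{-j-i}\theta$. Hence
$|h_j|>1/N$ for every $j\geq N$.

\smallskip
\emph{Step 5: Conclusion.}
By \eqref{e:lambda} and \eqref{e:three},
\begin{equation}
|h_j-16\lambda_jh_{j+1}|\leq|\sigma_j|+|z_j-\widehat z_j|
\leq(8\rho+1)2^{-j}.
\end{equation}
Set $w_j=h_j/|h_j|$ and $M=(8\rho+1)N$. By Step~4, for every $j\geq N$
there exists $\mu_j\in\RR$ such that $|w_j-\mu_jw_{j+1}|\leq2^{-j}M$.
Since $w_j$ and $w_{j+1}$ are unit vectors,
$\big|1-|\mu_j|\big|\leq2^{-j}M$, and therefore
\begin{equation}
\min\big\{|w_j-w_{j+1}|,|w_j+w_{j+1}|\big\}\leq2^{1-j}M.
\end{equation}
We can thus choose signs $s_j\in\{-1,1\}$ recursively in such a way
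that $(s_jw_j)_{j\geq N}$ is a Cauchy sequence. Since $w_j\in\HH_j$, its
limit is a unit vector in $\bigcap_{j\geq1}\HH_j=\{0\}$, which is
absurd.
\end{proof}

The next theorem extends Proposition~\ref{p:2}. Its proof begins, as
does that of Proposition~\ref{p:1}, by solving finitely many of the
equations by backward induction. To pass to the limit, we refine the
chain so that each step either has a zero increment or is
one-dimensional.

\begin{theorem}
\label{t:2}
Suppose that $\XX$ is reflexive, strictly convex, and smooth, and
that $J=\nabla(\|\cdot\|^p/p)$ is weakly sequentially continuous for
some $p\in\left]1,\pinf\right[$. Then $\XX$ has property \PB.
\end{theorem}
\begin{proof}
Let $(V_n)_{n\geq1}$ be a chain and let $(\delta_n)_{n\geq1}$ be a
nonincreasing null sequence. For every $n\geq1$, the Hahn--Banach
theorem provides a closed vector subspace $W_n$ and a point
$y_n\notin W_n$ such that $V_n\subset W_n$ and
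$V_{n+1}=W_n\oplus\RR y_n$.

Fix $k\geq1$ and set $w_{k+1}=0$. For $n=k,\ldots,1$, suppose that
$w_{n+1}$ has been constructed with $\|w_{n+1}\|\leq\delta_n$. The
continuous function $t\mapsto d_{W_n}(w_{n+1}+ty_n)$ is unbounded and
does not exceed $\delta_n$ at $0$. It therefore takes the value
$\delta_n$ at some $t\in\RR$, and we set $w_n=R_{W_n}(w_{n+1}+ty_n)$.
Then $w_n-w_{n+1}\in V_{n+1}$ and
$\|w_n\|=d_{V_n}(w_n)=d_{W_n}(w_n)=\delta_n$. The point $x_k=w_1$
satisfies $x_k-w_n\in V_n$ for $n\leq k$, and hence
\begin{equation}
\label{e:finite}
\|x_k\|=\delta_1\quad\text{and}\quad(\forall n\leq k)\quad
d_{V_n}(x_k)=d_{W_n}(x_k)=\delta_n.
\end{equation}

Now let $x$ be the weak limit of a subsequence of $(x_k)_{k\geq1}$ and
fix $n\geq1$. By \eqref{e:finite} and
Proposition~\ref{p:5}\ref{p:5ii}, $R_{V_n}x_k=R_{W_n}x_k$ for
$k\geq n$. Proposition~\ref{p:6}\ref{p:6i} then gives
$R_{V_n}x=R_{W_n}x$. Combining this with
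Proposition~\ref{p:6}\ref{p:6ii} and \eqref{e:finite}, we obtain
\begin{equation}
d^p_{V_n}(x)-d^p_{V_{n+1}}(x)=d^p_{W_n}(x)-d^p_{V_{n+1}}(x)
=\delta_n^p-\delta_{n+1}^p.
\end{equation}
Thus $\delta_n^p-d^p_{V_n}(x)$ does not depend on $n$. This number lies
in $[0,\delta_n^p]$ because $d_{V_n}$ is weakly lower semicontinuous.
Since $\delta_n\to0$, it is zero.
\end{proof}

Among nonreflexive spaces, where only \PS\ can hold, the space $c_0$
can be treated by a direct compactness argument.

\begin{theorem}
\label{t:3}
The space $c_0$ has property \PS.
\end{theorem}
\begin{proof}
Let $(V_n)_{n\geq1}$ be a chain in $c_0$, let $(\delta_n)_{n\geq1}$ be a
strictly decreasing null sequence, and set $\delta_0=2\delta_1$. Fix
$n\geq1$ and take $y_n\in V_{n+1}$ such that $d_{V_n}(y_n)=1$. Let $K_n$
be the set of points $x=w+ty_n\in\ell^\infty$ such that
\begin{equation}
\|w\|_\infty\leq\delta_n,\quad|t|\leq2\delta_n,\quad\text{and}\quad
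(\forall\phi\in V_n^\bot\subset\ell^1)\quad
\pair{x}{\phi}\leq\delta_n\|\phi\|_1.
\end{equation}
This set is weak* compact. Every $\Lambda\in(\ell^\infty)^*$ can be
written as $\phi+\psi$, where $\phi\in\ell^1$, $\psi$ vanishes on $c_0$,
and $\|\Lambda\|=\|\phi\|_1+\|\psi\|$. If $\Lambda$ vanishes on $V_n$, so
does $\phi$, and every $x=w+ty_n$ as above satisfies
$\Lambda(x)=\pair{x}{\phi}+\psi(w)\leq\delta_n\|\Lambda\|$. By the
Hahn--Banach theorem, the points of $K_n$ are therefore at distance at
most $\delta_n$ from $V_n$ in $\ell^\infty$. Hence $K_n$ is covered by
the sets
\begin{equation}
O_v=\menge{x\in K_n}{\|x-v\|_\infty<\delta_{n-1}},\quad v\in V_n.
\end{equation}
Since $y_n$ and $v$ lie in $c_0$, the entries of $x-v$ beyond some index
which is independent of $x\in K_n$ are bounded in modulus by
$(\delta_n+\delta_{n-1})/2$. Thus $O_v$ is relatively weak* open, and
there is a finite set $F_n\subset V_n$ such that
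$K_n=\bigcup_{v\in F_n}O_v$. The set
$C_n=\menge{ty_n-v}{|t|\leq2\delta_n,\;v\in F_n}$ is a norm compact
subset of $V_{n+1}$.

Fix $k\geq1$ and set $w_{k+1}=0$. For $n=k,\ldots,1$, given
$w_{n+1}\in c_0$ with $\|w_{n+1}\|_\infty<\delta_n$, choose $t\in\RR$ such
that $d_{V_n}(w_{n+1}+ty_n)=\delta_n$. Then $|t|\leq2\delta_n$ and
$w_{n+1}+ty_n\in K_n$. Subtracting a suitable $v\in F_n$, we obtain a
point $w_n\in w_{n+1}+C_n$ such that $\|w_n\|_\infty<\delta_{n-1}$ and
$d_{V_n}(w_n)=\delta_n$. Set $x_k=w_1$. For $n\leq k$, we have
$x_k-w_n\in C_1+\cdots+C_{n-1}\subset V_n$. Consequently,
$d_{V_n}(x_k)=\delta_n$ and $x_k$ lies within $\delta_{n-1}$ of the
compact set $C_1+\cdots+C_{n-1}$. The sequence $(x_k)_{k\geq1}$ is
therefore totally bounded, and each of its norm cluster points solves
\eqref{e:prob}.
\end{proof}

Theorems~\ref{t:1} and \ref{t:2} settle the problem in Lebesgue
spaces.

\begin{corollary}
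\label{c:1}
Let $\mu$ be a $\sigma$-finite measure and let $p\in[1,\pinf]$ be such
that $\XX=L^p(\mu)$ is infinite-dimensional. Then the following are
equivalent.
\begin{enumerate}
\item
\label{c:1i}
$\XX$ has property \PB.
\item
\label{c:1ii}
$\XX$ has property \PS.
\item
\label{c:1iii}
Either $p=2$, or $1<p<\pinf$ and $\mu$ is purely atomic.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{c:1iii}$\Rightarrow$\ref{c:1i}: Here $\XX$ is a Hilbert space or is
isometric to $\ell^p$, and Theorem~\ref{t:2} applies.

\ref{c:1i}$\Rightarrow$\ref{c:1ii}: Clear.

\ref{c:1ii}$\Rightarrow$\ref{c:1iii}: We argue by contraposition. If
$p\in\{1,\pinf\}$, then $\XX$ contains $\ell^p$ isometrically. Like every
separable Banach space, $\XX_{3,3}$ is isometric to a quotient of
$\ell^1$ and to a subspace of $\ell^\infty$. Hence \PS\ fails by
Theorem~\ref{t:1} and Lemma~\ref{l:1}. Now suppose that $1<p<\pinf$,
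that $p\neq2$, and that $\mu$ is not purely atomic. Then there is a
sequence of disjoint atomless sets of finite positive measure. Each of
them, with its normalized measure, carries a sequence of independent
standard Gaussian variables, whose closed span in $L^p(\mu)$ is
isometric to $\HH$. Thus $\XX$ contains an isometric copy of the
$\ell^p$-sum of countably many copies of $\HH$, that is, of $\XX_{p,p}$.
We conclude by Theorem~\ref{t:1} with $q=p$ and Lemma~\ref{l:1}.
\end{proof}

Our last corollary concerns the space in which Bernstein worked, and
the stability of Proposition~\ref{p:2} under renorming.

\begin{corollary}
\label{c:2}
Let $\varepsilon>0$.
\begin{enumerate}
\item
\label{c:2i}
$C[0,1]$ fails property \PS.
\item
\label{c:2ii}
There exists a uniformly convex and uniformly smooth norm $\|\cdot\|$ on
$\ell^2$ such that
$\|\cdot\|_2\leq\|\cdot\|\leq(1+\varepsilon)\|\cdot\|_2$ and
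$(\ell^2,\|\cdot\|)$ fails property \PS.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{c:2i}: By the Banach--Mazur theorem, $C[0,1]$ contains $\XX_{3,3}$
isometrically. Apply Theorem~\ref{t:1} and Lemma~\ref{l:1}.

\ref{c:2ii}: Take $q\in\left]1,2\right[$ such that
$2^{1/q-1/2}\leq1+\varepsilon$. The norm of $\XX_{2,q}$ lies between $1$
and $2^{1/q-1/2}$ times that of the separable Hilbert space
$\XX_{2,2}$, and Theorem~\ref{t:1} applies to $\XX_{2,q}$.
\end{proof}

\begin{remark}
We close with two comments on Propositions~\ref{p:3} and \ref{p:4}.
\begin{enumerate}
\item
Lemma~\ref{l:1} does not alter the sequence $(\delta_n)_{n\geq1}$.
Hence, in each space shown above to fail \PS, and for every
$\varepsilon>0$, Proposition~\ref{p:3} becomes false if its hypothesis is
weakened to $\sum_{k>n}\delta_k\leq(1+\varepsilon)\delta_n$, even for
strictly decreasing sequences.
\item
Theorem~\ref{t:1} shows that the factor $8$ in Proposition~\ref{p:4}
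cannot be replaced by $1$ for strictly decreasing sequences. Our
argument does not decide whether every factor larger than $1$ is
admissible.
\end{enumerate}
\end{remark}

\end{document}
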